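\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{E^{\frac14}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[The Morawetz inequality for water waves]{An elementary proof of the Morawetz inequality for gravity-capillary water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the global in time Morawetz inequality of Alazard, Ifrim and Tataru for two dimensional gravity-capillary water waves. We give a short, self-contained proof in Eulerian coordinates, with no conformal map, normal form or paraproduct. We use the multiplier of the linearized problem, and control the nonlinear terms through the residue theorem and Hardy's inequality. The estimate is uniform in the depth and in the limit of vanishing surface tension. The proof includes pure gravity waves, uses a weaker a priori bound, and does not require the Bond number to be small.
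\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The equations}
Consider an incompressible, irrotational perfect fluid filling the region
\[
\Omega(t)=\{(x,y)\in\R^2:\ -h<y<\eta(t,x)\},
\]
subject to gravity $g>0$ and surface tension $\kappa\ge0$. Its velocity is $\nabla\phi$, where $\phi$ is harmonic in $\Omega(t)$ and $\phi_y=0$ on the bottom. Let
\[
\psi=\phi|_{y=\eta},\qquad U=\nabla\phi|_{y=\eta},\qquad
G(\eta)\psi=(\phi_y-\eta_x\phi_x)|_{y=\eta}.
\]
In Zakharov's variables $(\eta,\psi)$ the motion is governed by (see \cite{Zakharov,Lannes})
\begin{equation}\label{ww}
\eta_t=G(\eta)\psi,\qquad \psi_t=-g\eta+\kappa H-Q,
\end{equation}
where the curvature $H$ and the quadratic term $Q$ are
\[
H=\tau_x,\qquad \tau=\frac{\eta_x}{\sqrt{1+\eta_x^2}},\qquad
Q=\frac12\psi_x^2-\frac12\,\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{1+\eta_x^2}.
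\]
The flow conserves the momentum $\int\eta\psi_x\,dx$ and the energy $\frac12\int e\,dx$, up to replacing $\eta_x^2$ by $2(\sqrt{1+\eta_x^2}-1)$ in the density
\[
e=g\eta^2+\kappa\eta_x^2+\int_{-h}^{\eta}|\nabla\phi|^2\,dy .
\]

\subsection{Morawetz estimates}
An estimate of Morawetz type \cite{Morawetz} bounds the time integral of the energy in a fixed window by a quantity of the size of the momentum. For nonlinear water waves, such bounds are due to Alazard, Ifrim and Tataru, who treated $\kappa=0$ in \cite{AIT1} and $0<\kappa\ll g$ in \cite{AIT2}. Their constants depend neither on the length of the time interval nor on the depth, and this makes the low frequencies delicate.

The proof in \cite{AIT1} combines two momentum densities and transfers the error terms to holomorphic coordinates. There they are estimated by multilinear Littlewood--Paley analysis, and one of them needs a normal form correction. The paper \cite{AIT2} relies on these estimates and adds the analysis of the capillary terms, again in holomorphic coordinates. We know of no other proof of either theorem. The appendix of \cite{AIT1} contains an estimate under a milder smallness assumption, but it is not uniform in the depth and does not control the low frequencies of the potential. Multiplier identities for water waves have also been used for observability and stabilization \cite{A1,A2,DZ}, and for equipartition of energy \cite{AZ}.

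Our purpose is to prove the theorem of \cite{AIT2} directly, using no estimate from \cite{AIT1} or \cite{AIT2}.

\subsection{Function spaces}
We use the norms of \cite{AIT2}, in an equivalent Fourier form. Write $D=-i\partial_x$, $\hat f(\xi)=\int e^{-ix\xi}f\,dx$, and
\[
\langle\xi\rangle_h=h^{-1}+|\xi|,\qquad
\|f\|_{H^s_h}=\|\langle D\rangle_h^sf\|_{L^2},\qquad
\|f\|_{\dot H^s_h}=\|f_x\|_{H^{s-1}_h}.
\]
The space associated with the momentum is
\[
\E=\big(g^{-\frac14}H_h^{\frac14}\cap\kappa^{-\frac14}H_h^{\frac34}\big)\times
\big(g^{\frac14}\dot H_h^{\frac34}+\kappa^{\frac14}\dot H_h^{\frac14}\big).
\]
Up to absolute constants, its norm is given by
\[
\|(\eta,\psi)\|_{\E}^2=\|\mu(\langle D\rangle_h)\eta\|_{L^2}^2+\|\mu(\langle D\rangle_h)^{-1}\psi_x\|_{L^2}^2,
\qquad \mu(p)=g^{\frac14}p^{\frac14}+\kappa^{\frac14}p^{\frac34}.
\]

Let $1=\sum P_\lambda$, with $\lambda=h^{-1},2h^{-1},4h^{-1},\dots$, be a Littlewood--Paley decomposition whose first term contains all the low frequencies. The control norms measure the pair $(\eta,U)$, see \cite[\S1.5]{AIT1} and \cite[\S1.3 and \S4.4]{AIT2}:
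\begin{align*}
\|(\eta,\psi)\|_X&=\sum_\lambda\Big(\|P_\lambda\eta\|_{L^\infty_tH^{3/2}_h}+g^{-\frac12}\|P_\lambda U\|_{L^\infty_tH^1_h}\Big),\\
\|(\eta,\psi)\|_{X^\kappa}&=\|(\eta,\psi)\|_X+(\kappa/g)^{\frac14}\|\eta\|_{L^\infty_tH^2}.
\end{align*}
Finally, fix a bounded, compactly supported function $\chi\ge0$. The local energy norm is
\[
\|(\eta,\psi)\|_{LE^\kappa}^2=\sup_{x_0\in\R}\int_0^T\!\!\int_\R\chi(x-x_0)\,e(t,x)\,dxdt .
\]

\subsection{The main result}
The theorem of Alazard, Ifrim and Tataru reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{AIT2}}]\label{t:AIT}
Let $s>5/2$. There are $\epsilon_0,C_0>0$ with the following property. If $T,g>0$, $h\ge1$, $0<\kappa\ll g$, and $(\eta,\psi)\in C^0([0,T];H^s\times H^s)$ solves \eqref{ww} with $\|(\eta,\psi)\|_{X^\kappa}\le\epsilon_0$, then
\[
\|(\eta,\psi)\|_{LE^\kappa}^2\le C_0\Big(\|(\eta,\psi)(0)\|_{\E}^2+\|(\eta,\psi)(T)\|_{\E}^2\Big).
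\]
\end{theorem}

We need only two consequences of the smallness assumption. The first is
\begin{equation}\label{H1}
\sup_{t\in[0,T]}\int_\R\langle\xi\rangle_h|\hat\eta(t,\xi)|\,d\xi\le\epsilon,
\end{equation}
which implies $|\eta|\le\epsilon h$ and $|\eta_x|\le\epsilon$. The second is that there is a concave nondecreasing function $\omega\colon[0,\infty)\to[0,\infty)$ such that, for all $t,x,x'$,
\begin{equation}\label{H2}
|U(t,x)-U(t,x')|\le\omega(|x-x'|),\qquad |U(t,x)|\le\omega(h),\qquad
\int_0^\infty\frac{\omega(r)^2}{r^2}\,dr\le g\epsilon^2 .
\end{equation}
We prove the following stronger statement.

\begin{theorem}\label{t:main}
There are an absolute constant $\epsilon>0$ and a constant $C_0=C_0(\chi)$ with the following property. Let $s>5/2$, $T,g,h>0$ and $\kappa\ge0$. If $(\eta,\psi)\in C^0([0,T];H^s\times H^s)$ solves \eqref{ww} and satisfies \eqref{H1} and \eqref{H2}, then
\begin{equation}\label{main}
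\|(\eta,\psi)\|_{LE^\kappa}^2\le C_0\big(1+\sqrt{\kappa/g}\,\big)\Big(\|(\eta,\psi)(0)\|_{\E}^2+\|(\eta,\psi)(T)\|_{\E}^2\Big).
\end{equation}
\end{theorem}

\begin{proof}[Proof that Theorem \ref{t:main} implies Theorem \ref{t:AIT}]
Let $c_\lambda$ be the terms of the sum defining the $X$ norm, so that $\sum c_\lambda\le\epsilon_0$. The Cauchy--Schwarz and Bernstein inequalities give
\[
\int\langle\xi\rangle_h|\widehat{P_\lambda\eta}|\,d\xi\lesssim c_\lambda,\qquad
\|P_\lambda U\|_{L^\infty}+\lambda^{-1}\|\partial_xP_\lambda U\|_{L^\infty}\lesssim g^{\frac12}\lambda^{-\frac12}c_\lambda .
\]
So the first two conditions in \eqref{H2} hold with $\omega(r)=Cg^{\frac12}\sum c_\lambda\lambda^{-\frac12}\min(1,\lambda r)$. Each function $\lambda^{-\frac12}\min(1,\lambda r)$ has norm $\sqrt2$ in $L^2(r^{-2}dr)$. Hence \eqref{H1} and \eqref{H2} hold if $\epsilon_0$ is a small multiple of $\epsilon$.
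\end{proof}

\begin{remark}[Range of parameters]
The case $\kappa=0$ of Theorem \ref{t:main} contains the main theorem of \cite{AIT1}. For any $C$, the bound \eqref{main} is uniform over $\kappa\le Cg$ and $h>0$, so the Bond number $\kappa/(gh^2)$ is unrestricted. The $H^2$ part of the $X^\kappa$ norm is not used.
\end{remark}

\begin{remark}[The multiplier]
The functional of \cite{AIT1,AIT2} can be written as
\[
\int_\R m\,\eta\psi_x\,dx+\nu\iint_{\Omega(t)}m_x\,\theta\,\phi_y\,dydx,
\]
where $m$ is increasing, $\theta$ is a harmonic extension of $\eta$ to $\Omega(t)$, and $\nu$ is slightly larger than $\frac12$. We keep only its quadratic part, in which $\eta$ and $\psi$ are extended to the \emph{flat} strip. This is the functional which \cite{AIT1} uses for the linearized equations. The choice of $\nu$, and the absorption of a term by taking the supremum over all windows, also come from \cite{AIT1}.

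What is new is the observation that the quadratic functional suffices for the nonlinear problem. The gravity term is then exactly quadratic, and the bound at the endpoints is a Schur test. In exchange, we must compare flat harmonic extensions with the true velocity field. Both are Cauchy integrals over the free surface, and the difference of the two kernels can be estimated in absolute value (Lemma \ref{l:compare}).
\end{remark}

\subsection{Plan of the paper}
Section \ref{s:momentum} derives the momentum identity. Section \ref{s:decay} reduces Theorem \ref{t:main} to four lemmas. Section \ref{s:cauchy} sets up the Cauchy integrals, and Section \ref{s:estimates} proves the four lemmas.

\section{The momentum identity}\label{s:momentum}

\subsection{Normalization and notations}
From now on $\epsilon\le\frac14$, and all implicit constants are absolute. In particular they do not depend on $\epsilon$, which is chosen at the end of Section~\ref{s:decay}.

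Let $L=1+\epsilon^{-2}\sqrt{\kappa/g}$ and $t_0=\sqrt{L/g}$. The substitution
\[
\eta(t,x)=L\,\tilde\eta(t/t_0,x/L),\qquad \psi(t,x)=L^2t_0^{-1}\tilde\psi(t/t_0,x/L)
\]
changes $(g,\kappa,h)$ into $(1,\kappa/(gL^2),h/L)$ and preserves \eqref{H1} and \eqref{H2}. The measure $e\,dxdt$ scales by the factor $gL^3t_0$, and the squared $\E$ norm by $gL^2t_0$. The ratio $L$ accounts for the factor in \eqref{main}. We may therefore assume that
\begin{equation}\label{normal}
g=1,\qquad 0\le\kappa\le\epsilon^4 .
\end{equation}
Set
\[
m(x)=\arctan x,\qquad w=m_x=\frac1{1+x^2},\qquad
\|f\|_*^2=\sup_{x_0\in\R}\int_0^T\!\!\int_\R w(x-x_0)|f|^2\,dxdt,
\]
and let $M=\|\sqrt e\|_*$. Since $\chi(Lx)\le C(\chi)w(x)$ for $L\ge1$, it is enough to prove
\begin{equation}\label{goal}
M^2\lesssim \|(\eta,\psi)(0)\|_{\E}^2+\|(\eta,\psi)(T)\|_{\E}^2 .
\end{equation}
Note that $\|\eta\|_*\le M$, $\sqrt\kappa\,\|\eta_x\|_*\le M$ and $|w_x|+|w_{xx}|\lesssim w$. The norm $\|\cdot\|_*$ is translation invariant, so Minkowski's inequality gives, for convolutions in $x$,
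\begin{equation}\label{young}
\|k*f\|_*\le\|k\|_{L^1}\|f\|_* .
\end{equation}

The assumption $s>5/2$ is used only qualitatively, through standard elliptic regularity \cite{Lannes,ABZ}: $\nabla\phi$ is bounded and continuous on $\overline{\Omega(t)}$, it is bounded in $L^2(\Omega(t))$, and $U\in L^\infty_tH^{s-1}$. Thus $M<\infty$ and $\eta_t,\psi_t,H,Q\in L^\infty_tH^{1/2}$, which justifies the computations below.

We write $z=x+iy$ and
\[
Z(x)=x+i\eta(x),\qquad R=\phi_x-i\phi_y .
\]
The function $R$ is holomorphic in $\Omega(t)$ and real on the bottom. On the surface, the chain rule and \eqref{ww} give
\begin{equation}\label{traces}
R(Z)Z_x=\psi_x-i\eta_t,\qquad Q=\tfrac12\Re\big(R(Z)^2Z_x\big).
\end{equation}

\subsection{The momentum flux}
The following local conservation law is known, see \cite{BO} and \cite[\S2]{AIT2}. We include its proof.

\begin{lemma}\label{l:flux}
We have $\frac{d}{dt}\int m\,\eta\psi_x\,dx=\int wS\,dx$, where
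\[
S=-\eta\psi_t-\frac12\eta^2+\kappa\Big(1-\frac1{\sqrt{1+\eta_x^2}}\Big)+\frac12\int_{-h}^\eta(\phi_x^2-\phi_y^2)\,dy .
\]
\end{lemma}

\begin{proof}
The derivative equals $\int m(\eta_t\psi_x-\eta_x\psi_t)\,dx-\int w\eta\psi_t\,dx$, and by \eqref{ww}
\[
\eta_t\psi_x-\eta_x\psi_t=\eta_t\psi_x+\eta_xQ+\partial_x\Big[\frac12\eta^2-\kappa\Big(1-\frac1{\sqrt{1+\eta_x^2}}\Big)\Big].
\]
Let $\Phi$ be a primitive of $R^2$ which is real on the bottom. Taking imaginary parts in $(\psi_x-i\eta_t)^2=R(Z)^2Z_x\,(1+i\eta_x)$, we find
\[
-2(\eta_t\psi_x+\eta_xQ)=\Im\big(R(Z)^2Z_x\big)=\partial_x\Im\Phi(Z)=\partial_x\int_{-h}^\eta\Re(R^2)\,dy .
\]
Since $\Re(R^2)=\phi_x^2-\phi_y^2$, an integration by parts concludes the proof.
\end{proof}

\subsection{The Morawetz functional}
Let $\Pi=\R\times(-h,0)$, with coordinates $(x,\beta)$. The harmonic extensions of a function $f(x)$ to $\Pi$ with a Dirichlet or a Neumann condition on the bottom are
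\begin{equation}\label{ext}
f^D=\frac{\sinh((\beta+h)D)}{\sinh(hD)}f,\qquad f^N=\frac{\cosh((\beta+h)D)}{\cosh(hD)}f .
\end{equation}
For real $f_1,f_2\in H^{1/2}$ define
\begin{equation}\label{B}
B(f_1,f_2)=\iint_\Pi w\,f_1^D\,\partial_\beta f_2^N\,d\beta dx
=\int_\R wf_1f_2\,dx-\iint_\Pi w\,\partial_\beta f_1^D\,f_2^N\,d\beta dx .
\end{equation}
In Fourier variables, with $\hat w(\xi)=\pi e^{-|\xi|}$,
\[
B(f_1,f_2)=\frac1{4\pi^2}\iint\hat w(\xi'-\xi)\,b(\xi,\xi')\hat f_1(\xi)\overline{\hat f_2(\xi')}\,d\xi d\xi' .
\]
The symbols of $f\mapsto f^D$ and $f\mapsto\partial_\beta f^N$ are at most $e^{\beta|\xi|}$ and $|\xi|e^{\beta|\xi|}$, so
\begin{equation}\label{b}
|b(\xi,\xi')|\le|\xi'|\min\Big(h,\frac1{|\xi|+|\xi'|}\Big).
\end{equation}
In particular $B$ is bounded on $L^2\times L^2$. For $\nu\in(\frac12,1)$, to be chosen, let
\[
\I(t)=\int_\R m\,\eta\psi_x\,dx+\nu B(\eta,\psi).
\]
The form $B$ does not depend on time. Hence Lemma \ref{l:flux} and \eqref{ww} yield
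\begin{equation}\label{identity}
\begin{aligned}
\frac{d\I}{dt}={}&\frac12\int w\eta^2\,dx-\nu B(\eta,\eta)\\
&+\kappa\int w\Big(1-\frac1{\sqrt{1+\eta_x^2}}-\eta H\Big)dx+\nu\kappa B(\eta,H)\\
&+\frac12\iint_{\Omega(t)}w(\phi_x^2-\phi_y^2)\,dydx+\nu B(\eta_t,\psi)\\
&+\int w\eta Q\,dx-\nu B(\eta,Q).
\end{aligned}
\end{equation}

\section{Local energy decay}\label{s:decay}

The first three lines of \eqref{identity} produce the gravitational, capillary and kinetic energies, and the fourth is an error. This is made precise by the following lemmas, which are proved in Section \ref{s:estimates} under the assumptions \eqref{H1}, \eqref{H2} and \eqref{normal}.

\begin{lemma}[Fixed time bound]\label{l:fixed}
We have $|\I(t)|\lesssim\|(\eta,\psi)(t)\|_{\E}^2$.
\end{lemma}

\begin{lemma}[Gravity]\label{l:gravity}
There is an absolute constant $\gamma\in[0,1)$ such that
\[
\int_0^TB(\eta,\eta)\,dt\le\frac12\int_0^T\!\!\int w\eta^2\,dxdt+\frac\gamma2\|\eta\|_*^2 .
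\]
\end{lemma}

\begin{lemma}[Capillarity]\label{l:cap}
We have
\[
\kappa\int_0^TB(\eta,H)\,dt\ge\frac\kappa2\int_0^T\!\!\int w\eta H\,dxdt-C\epsilon M^2 .
\]
\end{lemma}

\begin{lemma}[Velocity terms]\label{l:velocity}
We have
\begin{gather}
\Big|\int_0^TB(\eta_t,\psi)\,dt-\int_0^T\!\!\iint_{\Omega(t)}w\phi_y^2\,dydxdt\Big|\lesssim\epsilon M^2,\label{kinetic}\\
\int_0^T\Big(\int w|\eta Q|\,dx+|B(\eta,Q)|\Big)dt\lesssim\epsilon M^2 .\label{cubic}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $\nu$ with $\frac12<\nu<\frac1{1+\gamma}$. Since $\eta_x\tau\ge\frac12\eta_x^2$, $|\tau|\le|\eta_x|$ and $\sqrt\kappa\le\epsilon^2$,
\[
-\kappa\int_0^T\!\!\int w\eta H\,dxdt=\kappa\int_0^T\!\!\int(w\eta_x+w_x\eta)\tau\,dxdt
\ge\frac\kappa2\int_0^T\!\!\int w\eta_x^2\,dxdt-C\epsilon^2M^2 .
\]
Integrate \eqref{identity} over $[0,T]$ and apply the four lemmas. The expression just estimated appears with the coefficient $1-\frac\nu2\ge\frac12$, and we obtain
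\begin{equation}\label{almost}
\int_0^T\!\!\int w\Big(\frac{1-\nu}2\eta^2+\frac\kappa4\eta_x^2+\Big(\nu-\frac12\Big)\int_{-h}^\eta|\nabla\phi|^2dy\Big)dxdt
\le\frac{\nu\gamma}2\|\eta\|_*^2+C\mathcal R,
\end{equation}
where
\[
\mathcal R=\|(\eta,\psi)(0)\|_{\E}^2+\|(\eta,\psi)(T)\|_{\E}^2+\epsilon M^2 .
\]
The hypotheses and the right side of \eqref{almost} are translation invariant, so we may replace $w$ by $w(\cdot-x_0)$ on the left. Keep only the first term and take the supremum over $x_0$. As $1-\nu>\nu\gamma$, this gives $\|\eta\|_*^2\lesssim\mathcal R$. Inserting this in \eqref{almost}, we get $M^2\lesssim\mathcal R$. Since $M$ is finite, \eqref{goal} follows if $\epsilon$ is a sufficiently small absolute constant.
\end{proof}

\section{Cauchy integrals in the fluid domain}\label{s:cauchy}

We omit the time variable from the notation. To a point $(x,\beta)\in\Pi$ we associate
\[
\sigma=|\beta|/h\in(0,1),\qquad \ell=h+\eta(x),\qquad z_\beta=Z(x)-i\sigma\ell\in\Omega .
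\]
As $\beta$ varies, $z_\beta$ describes the vertical section of $\Omega$ with abscissa $x$, and
\begin{equation}\label{jac}
dy=(\ell/h)\,d\beta=(1+O(\epsilon))\,d\beta .
\end{equation}
We call $F$ \emph{admissible} if it is holomorphic in $\Omega$, bounded and continuous on $\overline\Omega$, and real on the bottom. Both $R$ and $R^2$ are admissible.

\subsection{Three kernels}
Let $\Lambda(\zeta)=\cosh\pi\zeta-\cos\pi\sigma$, and consider the Poisson and conjugate Poisson kernels of the strip as functions of a complex variable:
\[
K_1=\frac{\sin\frac{\pi\sigma}2\,\cosh\frac{\pi\zeta}2}{\Lambda(\zeta)},\qquad
K_2=\frac{i\sin\pi\sigma}{2\Lambda(\zeta)},\qquad
K_3=-\frac{\cos\frac{\pi\sigma}2\,\sinh\frac{\pi\zeta}2}{\Lambda(\zeta)} .
\]
They decay exponentially as $|\Re\zeta|\to\infty$, and are purely imaginary on the line $\Im\zeta=-1$. Their poles are the points $\pm i\sigma+2i\mathbb Z$. The residue of $K_j$ at $-i\sigma$ is $-n_j/(2\pi i)$, where
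\[
n_1=1,\qquad n_2=n_3=i .
\]
The only pole of $K_j((z-Z(x))/\ell)$ in $\overline\Omega$ is $z_\beta$. For admissible $F$, the residue theorem therefore gives
\begin{equation}\label{cauchy}
\Re\int_\R\frac1\ell K_j\Big(\frac{Z(x+a)-Z(x)}\ell\Big)\big(F(Z)Z_x\big)(x+a)\,da=\Re\big(n_jF(z_\beta)\big),
\end{equation}
since the integral along the bottom is purely imaginary.

The argument of $K_j$ in \eqref{cauchy} lies in the double sector $V=\{|\Im\zeta|\le\frac14|\Re\zeta|\}$. For $\zeta\in V$ and $\rho=|\zeta|+\sigma$ we have
\begin{equation}\label{kernel}
|K_j|+(1+\rho)|K_j'|\lesssim\rho^{-2}\quad(j=1,2,3),\qquad |K_1|+(1+\rho)|K_1'|\lesssim\sigma\rho^{-3}.
\end{equation}
Indeed, $\zeta$ is at distance $\gtrsim\rho$ from the poles. Put $\rho_1=\min(\rho,1)$. The factorization $\Lambda=2\sinh\frac\pi2(\zeta+i\sigma)\sinh\frac\pi2(\zeta-i\sigma)$ shows that $|\Lambda|\gtrsim\rho_1^2e^{\pi|\Re\zeta|}$ on a disc of radius $c\rho_1$ around $\zeta$. On this disc $|K_j|\lesssim\rho_1^{-1}e^{-\rho}$ and $|K_1|\lesssim\sigma\rho_1^{-2}e^{-\rho}$, and Cauchy's estimate gives \eqref{kernel}.

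\subsection{The flat strip}
Set
\[
\T_jf(x,\beta)=\int_\R\frac1hK_j\Big(\frac ah\Big)f(x+a)\,da .
\]
Taking $\eta=0$ and $F(z)=\cos(\xi(z+ih)+\vartheta)$ in \eqref{cauchy}, with $\xi,\vartheta\in\R$, identifies the symbols of these operators. We recover the classical formulas
\begin{equation}\label{flat}
\T_1f=f^N,\qquad \T_2f=if^D,\qquad \T_3f_x=\partial_\beta f^N .
\end{equation}
Thus $f^N(\cdot,\beta)$ and $f^D(\cdot,\beta)$ are convolutions of $f$ with strictly positive kernels, of masses $1$ and $1-\sigma$. Letting $\sigma\to1$ in $f^D/(1-\sigma)$ and in $f^N$, we see that
\begin{equation}\label{A}
A_1=\frac{hD}{\sinh(hD)},\qquad A_2=\frac1{\cosh(hD)}
\end{equation}
are the convolutions with the probability densities $\frac\pi{4h}\cosh^{-2}\frac{\pi a}{2h}$ and $\frac1{2h}\cosh^{-1}\frac{\pi a}{2h}$, where the exponents denote powers.

\begin{lemma}\label{l:flat}
For $-h\le\beta<0$ and $k=0,1,2$, with $\nabla=(\partial_x,\partial_\beta)$,
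\begin{gather}
\|\nabla^kf^D(\cdot,\beta)\|_*+\|\nabla^kf^N(\cdot,\beta)\|_*\lesssim|\beta|^{-k}\|f\|_*,\label{smooth}\\
|\nabla\eta^D|+|\nabla\eta^N|\lesssim\epsilon .\label{slope}
\end{gather}
\end{lemma}

\begin{proof}
For $k=0$, \eqref{smooth} follows from \eqref{young}. By reflection, $f^D$ and $f^N$ are harmonic for $-2h<\beta<0$. Near depth $\beta$ they are therefore equal to their convolutions with a radial mollifier of radius $|\beta|/2$. Differentiating the mollifier gives \eqref{smooth} for $k=1,2$. The bound \eqref{slope} follows from \eqref{H1}, since the symbols involved are at most $|\xi|\coth(h|\xi|)\le\langle\xi\rangle_h$.
\end{proof}

\subsection{Comparison with the fluid domain}
The next lemma is the main step of the proof. From here on we write
\[
r=|a|+|\beta|,\qquad \eta_a(x)=|\eta(x)|+|\eta(x+a)| .
\]

\begin{lemma}\label{l:compare}
For admissible $F$ and $j=1,2,3$,
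\[
\Big|\Re\T_j\big(F(Z)Z_x\big)(x,\beta)-\Re\big(n_jF(z_\beta)\big)\Big|
\lesssim\epsilon|F(z_\beta)|+\int_\R\frac{\eta_a(x)}{r^2}\big|F(Z(x+a))-F(z_\beta)\big|\,da .
\]
If $j=1$, the factor $r^{-2}$ can be replaced by $|\beta|r^{-3}$.
\end{lemma}

\begin{proof}
Let $\zeta_0=a/h$, $\zeta_1=(Z(x+a)-Z(x))/\ell$ and $\Gamma(a)=h^{-1}K_j(\zeta_0)-\ell^{-1}K_j(\zeta_1)$. By \eqref{cauchy}, the quantity to be estimated is the real part of
\[
F(z_\beta)\int\Gamma(a)Z_x(x+a)\,da+\int\Gamma(a)\big(F(Z(x+a))-F(z_\beta)\big)Z_x(x+a)\,da .
\]
The curve $a\mapsto\zeta_1$ stays in $V$, so by Cauchy's theorem $K_j$ has the same integral along it as along $\R$. As $Z_x=1+i\eta_x$, the first integral thus equals $i\T_j\eta_x$. This is $O(\epsilon)$ by \eqref{flat} and \eqref{slope}.

For the second integral, note that the segment $[\zeta_0,\zeta_1]$ lies in $V$, and that $\rho\approx r/h$ on it. Moreover
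\[
|h^{-1}-\ell^{-1}|\lesssim h^{-2}\eta_a(x),\qquad |\zeta_1-\zeta_0|\lesssim h^{-1}(1+r/h)\,\eta_a(x).
\]
Hence \eqref{kernel} gives $|\Gamma(a)|\lesssim\eta_a(x)r^{-2}$, and $|\Gamma(a)|\lesssim\eta_a(x)|\beta|r^{-3}$ if $j=1$.
\end{proof}

\subsection{The velocity below the surface}
To use Lemma \ref{l:compare} we carry the modulus of continuity in \eqref{H2} into the fluid. The first bound below is a simple case of a classical principle for holomorphic functions, see \cite{Tamrazov}.

\begin{lemma}\label{l:modulus}
We have
\begin{gather}
|R(Z(x+a))-R(z_\beta)|\lesssim\omega(r),\label{modulus}\\
|R(Z(x))|^4\lesssim\epsilon^2\int_{-h}^{\eta(x)}|\nabla\phi|^2\,dy .\label{GN}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{H2} it suffices to prove \eqref{modulus} for $a=0$. Extend $R$ by Schwarz reflection to the domain $\{-2h-\eta<y<\eta\}$. There the function
\[
\Psi(z)=\frac{R(z)-R(Z(x))}{z-Z(x)-i|\beta|}
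\]
is holomorphic and tends to zero at infinity. At a point $Z(x+a)$ of the upper boundary, $|\Psi|\lesssim\omega(r)/r$. On the lower boundary, $|\Psi|\le2\omega(h)/h$. By concavity $\omega(r)/r$ is nonincreasing, so the maximum principle gives $|\Psi(z_\beta)|\lesssim\omega(|\beta|)/|\beta|$. This proves \eqref{modulus}.

Next, $\omega(r)^2/r\le\int_r^\infty\omega(u)^2u^{-2}du\le\epsilon^2$. So $R_0=|R(Z(x))|$ satisfies $R_0\le\epsilon\sqrt h$, and \eqref{modulus} gives $|R(z_\beta)|\ge R_0-C\epsilon|\beta|^{1/2}$, with $C\ge1$. Thus $|R(z_\beta)|\ge R_0/2$ for $|\beta|\le R_0^2/(2C\epsilon)^2$, and this depth is less than $h$. Integrating $|R(z_\beta)|^2$ over this range gives \eqref{GN}.
\end{proof}

\section{The error estimates}\label{s:estimates}

\subsection{Proof of Lemma \ref{l:fixed}}
Let $f_1=\mu(\langle D\rangle_h)\eta$ and $f_2=\mu(\langle D\rangle_h)^{-1}\psi_x$. As $m$ is bounded, it suffices to estimate $\I-\int mf_1f_2\,dx$. Put $p=\langle\xi\rangle_h$, $p'=\langle\xi'\rangle_h$ and $q=\max(p,p')$. Since $\hat m=\mathrm{p.v.}\,\hat w/(i\xi)$, this difference is a bilinear form in $\hat f_1(\xi)$ and $\overline{\hat f_2(\xi')}$ whose kernel is bounded by a constant times
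\[
e^{-|\xi-\xi'|}\Big(\frac{|\mu(p')-\mu(p)|}{|\xi-\xi'|\,\mu(p)}+\frac{|b(\xi,\xi')|}{|\xi'|}\frac{\mu(p')}{\mu(p)}\Big)
\lesssim e^{-|\xi-\xi'|}\frac{\mu(q)}{q\,\mu(p)} .
\]
Here we used \eqref{b}, the bound $|p-p'|\le|\xi-\xi'|$, and the fact that $\mu$ is concave and increasing with $\mu(0)=0$. Since $\kappa\le1$,
\[
\frac{\mu(q)}{\mu(p)}=\Big(\frac qp\Big)^{\frac14}\frac{1+\kappa^{1/4}q^{1/2}}{1+\kappa^{1/4}p^{1/2}}
\le\Big(\frac qp\Big)^{\frac14}\big(1+|\xi-\xi'|^{\frac12}\big).
\]
So the kernel is $\lesssim q^{-3/4}p^{-1/4}\le\max(|\xi|,|\xi'|)^{-3/4}|\xi|^{-1/4}$. The last kernel defines a bounded operator on $L^2$, by Schur's test with the function $|\xi|^{-1/2}$. \qed

\subsection{Proof of Lemma \ref{l:gravity}}
Since $\int_{-h}^0\eta^D\partial_\beta\eta^D\,d\beta=\frac12\eta^2$, we have
\[
B(\eta,\eta)=\frac12\int w\eta^2\,dx-\iint_\Pi w\,\eta^D\,\partial_\beta(\eta^D-\eta^N)\,d\beta dx .
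\]
From \eqref{ext},
\[
\partial_\beta(\eta^D-\eta^N)=\frac{D\cosh(\beta D)}{\sinh(hD)\cosh(hD)}\eta=\frac1hA_1\eta^N(\cdot,-h-\beta).
\]
By \eqref{flat} and \eqref{A} we can therefore write
\[
\eta^D=(1-\sigma)\,k_\sigma*\eta,\qquad \partial_\beta(\eta^D-\eta^N)=h^{-1}\,\tilde k_\sigma*\eta,
\]
where $k_\sigma$ and $\tilde k_\sigma$ are strictly positive probability densities. In particular $\|k_\sigma-\tilde k_\sigma\|_{L^1}<2$, and by scaling this norm does not depend on $h$. Now
\[
-(k_\sigma*\eta)(\tilde k_\sigma*\eta)\le\tfrac14\big((k_\sigma-\tilde k_\sigma)*\eta\big)^2 .
\]
By \eqref{young}, the lemma holds with
\[
\gamma=\frac12\int_0^1(1-\sigma)\|k_\sigma-\tilde k_\sigma\|_{L^1}^2\,d\sigma,
\]
which is less than $1$. \qed

\subsection{Proof of Lemma \ref{l:cap}}
Adding the two expressions in \eqref{B}, we get
\[
2\kappa\int_0^TB(\eta,H)\,dt=\kappa\int_0^T\!\!\int w\eta H\,dxdt+\int_{-h}^0J(\beta)\,d\beta,
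\]
where
\[
J(\beta)=\kappa\int_0^T\!\!\int w\big(\eta^D\,\partial_\beta H^N-\partial_\beta\eta^D\,H^N\big)\,dxdt .
\]
Since $\eta^D$ and $H^N$ are harmonic, integration by parts in $x$ gives
\[
J'(\beta)=-\kappa\int_0^T\!\!\int\big(w_{xx}\eta^D+2w_x(\eta_x)^D\big)H^N\,dxdt .
\]
We have $H^N=\partial_x\tau^N$, $|\tau|\le|\eta_x|$ and $\sqrt\kappa\le\epsilon^2$. Hence \eqref{smooth} implies
\[
|J(\beta)|\lesssim\epsilon^2\beta^{-2}M^2,\qquad |J'(\beta)|\lesssim|\beta|^{-1}M^2 .
\]
The second bound shows that $\beta J(\beta)\to0$ as $\beta\to0$. With $\delta=\min(\epsilon,h)$ we may thus write
\[
\int_{-h}^0J\,d\beta=\int_{-h}^{-\delta}J\,d\beta+\delta J(-\delta)-\int_{-\delta}^0\beta J'\,d\beta .
\]
If $h\ge\epsilon$, all three terms are $O(\epsilon M^2)$ and we are done. This covers the parameters of Theorem \ref{t:AIT}.

If $h<\epsilon$, it remains to bound $hJ(-h)$ from below. Using \eqref{A}, an integration by parts and $|\tau-\eta_x|\le\epsilon^2|\eta_x|$, we find
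\[
hJ(-h)=-\kappa\int_0^T\!\!\int w\,(A_1\eta)(A_2\tau)_x\,dxdt
=\kappa\int_0^T\!\!\int w\,(A_1\eta_x)(A_2\eta_x)\,dxdt+O(\epsilon^2M^2).
\]
Since $|\sqrt w(x+a)-\sqrt w(x)|\le|a|\sqrt w(x)$, we have $\|[\sqrt w,A_j]f\|_{L^2_{t,x}}\lesssim h\|f\|_*$. Up to $O(\epsilon M^2)$, therefore, $hJ(-h)$ equals
\[
\kappa\int_0^T\!\!\int A_1(\sqrt w\,\eta_x)\,A_2(\sqrt w\,\eta_x)\,dxdt,
\]
which is nonnegative by Plancherel's theorem. \qed

\subsection{Proof of Lemma \ref{l:velocity}}
By \eqref{traces} and \eqref{flat},
\[
(\eta_t)^D=\Re\T_2\big(R(Z)Z_x\big),\quad
\partial_\beta\psi^N=\Re\T_3\big(R(Z)Z_x\big),\quad
Q^N=\tfrac12\Re\T_1\big(R(Z)^2Z_x\big).
\]
We apply Lemma \ref{l:compare} with $F=R$ and with $F=R^2$. Note that $\Re(iR)=\phi_y$, and that \eqref{modulus} implies
\[
|R(Z(x+a))^2-R(z_\beta)^2|\lesssim|R(z_\beta)|\,\omega(r)+\omega(r)^2 .
\]
This gives the pointwise bounds
\begin{gather}
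|(\eta_t)^D-\phi_y(z_\beta)|+|\partial_\beta\psi^N-\phi_y(z_\beta)|\lesssim\epsilon|R(z_\beta)|+Y_1,\label{point1}\\
|Q^N|\lesssim|R(z_\beta)|^2+|R(z_\beta)|\,Y_1+|\beta|\,Y_2,\label{point2}
\end{gather}
where
\[
Y_k(x,\beta)=\int_\R\eta_a(x)\frac{\omega(r)^k}{r^{k+1}}\,da,\qquad k=1,2 .
\]
By Minkowski's inequality, $\|Y_k(\cdot,\beta)\|_*\le4M\int_{|\beta|}^\infty\omega(r)^kr^{-k-1}dr$. For $k=1$ we apply Hardy's inequality
\[
\int_0^\infty\Big(\int_u^\infty f(r)\frac{dr}r\Big)^2du\le4\int_0^\infty f(r)^2\,dr
\]
to $f=\omega(r)/r$, and for $k=2$ we apply Fubini's theorem. In both cases we arrive at the integral in \eqref{H2}, so that
\begin{equation}\label{Y}
\int_{-h}^0\|Y_1(\cdot,\beta)\|_*^2\,d\beta\lesssim\epsilon^2M^2,\qquad
\int_{-h}^0\|Y_2(\cdot,\beta)\|_*\,d\beta\lesssim\epsilon^2M .
\end{equation}

Let $\|\cdot\|_w$ be the norm of $L^2([0,T]\times\Pi,\,w\,d\beta dxdt)$. By \eqref{jac} and \eqref{Y} we have $\|R(z_\beta)\|_w\lesssim M$ and $\|Y_1\|_w\lesssim\epsilon M$. By \eqref{point1}, both $(\eta_t)^D$ and $\partial_\beta\psi^N$ are within $O(\epsilon M)$ of $\phi_y(z_\beta)$ in this norm. Hence
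\[
\int_0^TB(\eta_t,\psi)\,dt=\|\phi_y(z_\beta)\|_w^2+O(\epsilon M^2),
\]
and \eqref{kinetic} follows from \eqref{jac}.

We turn to \eqref{cubic}. By \eqref{traces} and \eqref{GN} we have $|Q|\lesssim\epsilon\sqrt e$, so
\[
\int_0^T\!\!\int w|\eta Q|\,dxdt\lesssim\epsilon M^2 .
\]
In view of the second expression in \eqref{B}, it remains to estimate the integral of $w\,\partial_\beta\eta^D\,Q^N$. For the first two terms of \eqref{point2} we use the bound $|\partial_\beta\eta^D|\lesssim\epsilon$ from \eqref{slope}. For the third we use the bound $\|\beta\,\partial_\beta\eta^D(\cdot,\beta)\|_*\lesssim M$ from \eqref{smooth}. The result is
\begin{align*}
\int_0^T\!\!\iint_\Pi w\,|\partial_\beta\eta^D|\,|Q^N|\,d\beta dxdt
&\lesssim\epsilon\|R(z_\beta)\|_w\big(\|R(z_\beta)\|_w+\|Y_1\|_w\big)+M\int_{-h}^0\|Y_2(\cdot,\beta)\|_*\,d\beta\\
&\lesssim\epsilon M^2 .
\end{align*}
This proves \eqref{cubic}, and completes the proof of Theorems \ref{t:main} and \ref{t:AIT}. \qed

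\begin{thebibliography}{99}

\bibitem{A1} T. Alazard, \emph{Boundary observability of gravity water waves}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 751--779.

\bibitem{A2} T. Alazard, \emph{Stabilization of the water-wave equations with surface tension}, Ann. PDE 3 (2017); arXiv:1610.07917.

\bibitem{ABZ} T. Alazard, N. Burq and C. Zuily, \emph{On the Cauchy problem for gravity water waves}, Invent. Math. 198 (2014), 71--163.

\bibitem{AIT1} T. Alazard, M. Ifrim and D. Tataru, \emph{A Morawetz inequality for water waves}, Amer. J. Math. 144 (2022), 607--699; arXiv:1806.08443.

\bibitem{AIT2} T. Alazard, M. Ifrim and D. Tataru, \emph{A Morawetz inequality for gravity-capillary water waves at low Bond number}, Water Waves 3 (2021), doi:10.1007/s42286-020-00044-8; arXiv:1910.02529.

\bibitem{AZ} T. Alazard and C. Zuily, \emph{Virial theorems and equipartition of energy for water-waves}, arXiv:2304.07872.

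\bibitem{BO} T. B. Benjamin and P. J. Olver, \emph{Hamiltonian structure, symmetries and conservation laws for water waves}, J. Fluid Mech. 125 (1982), 137--185.

\bibitem{DZ} Q. Ding and J.-C. Zhao, \emph{Stabilization of gravity-capillary water waves with constant vorticity}, arXiv:2611.02570.

\bibitem{Lannes} D. Lannes, \emph{The water waves problem: mathematical analysis and asymptotics}, Math. Surveys Monogr. 188, Amer. Math. Soc., 2013.

\bibitem{Tamrazov} P. M. Tamrazov, \emph{Contour and solid structure properties of holomorphic functions of a complex variable}, Russian Math. Surveys 28 (1973), no. 1, 141--173.

\bibitem{Zakharov} V. E. Zakharov, \emph{Stability of periodic waves of finite amplitude on the surface of a deep fluid}, J. Appl. Mech. Tech. Phys. 9 (1968), 190--194.

\end{thebibliography}

\end{document}
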